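\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gref}{G_{\mathrm{ref}}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\word}[1]{\textbf{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
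\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\divi}{div}

\title{Toric varieties modulo pseudoreflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a complete toric variety $X$, of order invertible in the ground field. We prove that $X/G$ is toric whenever $G$ is generated by elements that fix a divisor pointwise. The group need not preserve the dense torus. We deduce a necessary and sufficient condition for an arbitrary $X/G$ to be toric, and show that every smooth $X/G$ is. This generalizes a theorem of Crowley--Gong--Simpson on reflection groups of lattices. We also extend their theorem over $\Z$ to all fans, prove its converse, and determine which rings of multiplicative invariants are semigroup algebras, answering a question of Lorenz.
\end{abstract}

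\maketitle

\section{Introduction}

\subsection{}
Finite quotients of toric varieties are seldom toric: already the symmetric square of $\P^2$ is not \cite[Remark 8.2]{HMSS21}. Two large families of exceptions come from reflections.

The first is given by the Chevalley--Shephard--Todd theorem \cite[Chapter 7]{Ben93}. If a finite group $G \subset \GL_n(k)$, of order invertible in $k$, is generated by elements that fix a hyperplane pointwise, then $k[x_1,\ldots,x_n]^G$ is a polynomial ring on homogeneous generators. The second originates in work of Farkas \cite{Far86} and Lorenz \cite{Lor01,Lor05} on Laurent polynomials, and was brought to the following form by Crowley, Gong, and Simpson.

\begin{theorem}[{\cite[Theorem 1.2, Corollary 1.3]{CGS24}}]\label{cgs}
Let $M$ be a lattice and $W \subset \GL(M)$ a finite group generated by reflections, with closed Weyl chamber $D$. If $S \subset M$ is a $W$-stable saturated affine semigroup, then $\Z[S]^W \cong \Z[D \cap S]$. If $P \subset M_\R$ is a $W$-stable full-dimensional rational polytope, then $X_P/W \cong X_{P \cap D}$.
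\end{theorem}

Some toric quotients belong to neither family. The group $S_5$ permutes coordinates on the quadric surface $\{\sum x_i = \sum x_i^2 = 0\} \subset \P^4_\C$, with quotient $\P(3,4,5)$. This surface is $\P^1 \times \P^1$, and $S_5$ preserves none of its dense tori, because their normalizers are solvable.

\subsection{}
Our main result accounts for all of these examples. Let $k$ be an algebraically closed field, and let $X$ be a normal toric variety over $k$ with dense torus $T$. A \word{pseudoreflection} of $X$ is a nontrivial automorphism of finite order that fixes some prime divisor pointwise. A finite group is \word{tame} if its order is nonzero in $k$. A finite group $G \subset \Aut(X)$ is \word{admissible} if $G$ and $T$ lie in a common linear algebraic group acting faithfully on $X$.

Every finite group that normalizes $T$ is admissible. If $X$ is complete, then \emph{every} finite group of automorphisms is admissible, because the reduced identity component of $\Aut(X)$ is a linear algebraic group. We say that $X/G$ \word{exists} if each orbit lies in an affine open set, so that $X/G$ is a variety.

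\begin{theorem}\label{main}
Let $G$ be a tame admissible group of automorphisms of a toric variety $X$. If $G$ is generated by pseudoreflections, then $X/G$ exists and is a toric variety.
\end{theorem}

The graded automorphisms of a positively graded semigroup algebra form a linear algebraic group containing the torus. In the affine case we therefore obtain:

\begin{corollary}\label{main:affine}
Let $S$ be a positively graded saturated affine semigroup, and let $G$ be a tame finite group of graded automorphisms of $k[S]$. If $G$ is generated by pseudoreflections, then $k[S]^G$ is the algebra of a saturated affine semigroup.
\end{corollary}

Tameness cannot be dropped. In characteristic $p$, the group $\mathrm{Sp}_4(\mathbb F_p)$ is generated by transvections of $\A^4$. Its ring of invariants is factorial but not polynomial \cite[Chapter 8]{Ben93}, hence is not toric. We do not know whether admissibility can be dropped when $X$ is not complete; this question includes nonlinear actions on $\A^n$.

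\subsection{}
Theorem \ref{main} leads to a description of all the toric quotients by tame admissible groups. Write $\Gref$ for the normal subgroup of $G$ generated by its pseudoreflections. Automorphisms of a projective toric variety lift to its Cox ring, as recalled in \S\ref{cox}.

\begin{theorem}\label{criterion}
Let $G$ be a tame admissible group of automorphisms of a toric variety $X$. Put $Y = X/\Gref$, which is toric, and $\Omega = G/\Gref$. The following are equivalent.
\begin{enumerate}
\item $X/G$ exists and is toric.
\item $\Omega$ lies in the dense torus of some toric structure on $Y$.
\end{enumerate}
If $X$ is projective, they are also equivalent to:
\begin{enumerate}
\item[(3)] The lifts of the elements of $\Omega$ to the Cox ring of $Y$ preserve degrees and commute with one another.
\end{enumerate}
\end{theorem}

For instance, the symmetric square of $\P^2$ violates the first half of (3). The quotient of $\P^2_\C$ by the Heisenberg action of $(\Z/3)^2$ violates the second half. For $X = \A^n$ and $G$ linear in characteristic zero, toric quotients were characterized by Arzhantsev and Gaifullin \cite[\S3]{AG10}.

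Occhetta and Wi\'sniewski \cite{OW02} asked whether every smooth projective image of a complete complex toric variety is toric, and proved this for images of Picard number one; see also \cite{AWZ21}. We obtain a positive answer for Galois covers.

\begin{corollary}\label{smooth}
Let $G$ be a tame finite group of automorphisms of a complete toric variety $X$. If $X/G$ is a smooth variety, then it is toric.
\end{corollary}

\subsection{}
We then return to groups of lattice automorphisms, where tameness is not needed. Theorem \ref{cgs} covers affine and projective toric varieties. For complete simplicial fans, Gui \cite{Gui26} showed that the quotient has the Betti numbers of the toric variety of a ``hybrid fan'', whose definition is due to Crowley and Simpson. We prove an isomorphism for every fan, and show that over $\Z$ the hypothesis on the group is necessary.

\begin{theorem}\label{integral}
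Let $G \subset \GL(M)$ be a finite group preserving a fan $\Sigma$, and let $X_\Sigma$ be the associated toric scheme over $\Z$. Then $X_\Sigma/G$ exists and is isomorphic to the toric scheme of a fan if and only if $G$ is generated by reflections. In that case, it is the toric scheme of the fan $\Sigma_G$ of \S\ref{fan}.
\end{theorem}

Lorenz \cite[Introduction]{Lor01} asked for a characterization of the groups for which $k[M]^G$ is a semigroup algebra, and whether they are all reflection groups. He excluded fixed point free actions of rank at least two. Reichstein \cite{Rei03} proved a related converse for SAGBI bases. By Theorem \ref{integral}, the answer to the second question is positive over $\Z$. Over $k$, the characterization is as follows.

\begin{theorem}\label{lorenz}
Let $G \subset \GL(M)$ be finite, and let $W$ be the subgroup generated by its reflections. Let $Q \subset N = \Hom(M,\Z)$ be generated by the vectors that are negated by some reflection in $G$. Then $k[M]^G$ is a semigroup algebra if and only if $G/W$ is tame and abelian and $G$ acts trivially on $N/Q$.
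\end{theorem}

Thus $G = \{\pm 1\}^3 \rtimes \Z/3 \subset \GL_3(\Z)$ is not a reflection group, but $\C[\Z^3]^G$ is a semigroup algebra.

\medskip
To prove Theorem \ref{main}, we linearize $G$ on the Cox ring and find that its pseudoreflections are of exactly three types. The first is governed by Chevalley--Shephard--Todd, and the second by Theorem \ref{cgs}. The third, seen in the $S_5$ example, interchanges two planes of Cox coordinates. It yields toric quotients because a tame Galois cover $\P^1 \to \P^1$ has at most three branch points. Lifting automorphisms to the Cox ring goes back to Cox \cite{Cox95}. It has been combined with the invariant theory of reflection groups in \cite{AG10}, and by Jiang and Luo \cite{JL26} in their work on Galois endomorphisms.

\subsection*{Organization}
Section \ref{lattices} treats groups that normalize the torus, and Section \ref{forms} computes the invariants needed for the third type of pseudoreflection. Theorem \ref{main} is proved in Section \ref{proof}. The remaining statements are proved in Section \ref{converses}.

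\section{Reflections of lattices}\label{lattices}
Our references are \cite{Hum90} for reflection groups and \cite{CLS11} for toric geometry. Normal cones are inner normal cones, and $F^\circ$ is the relative interior of $F$.

\subsection{}\label{psi}
Let $W \subset \GL(M)$ be a finite group generated by reflections. Choose simple roots $\alpha_1,\ldots,\alpha_r$ that are primitive in $M$. Write the simple reflections as $s_i(m) = m - \ip{m,\alpha_i^\vee}\alpha_i$ with $\alpha_i^\vee \in N$, and let
\[
D = \{m \in M_\R : \ip{m,\alpha_i^\vee} \geq 0 \text{ for all } i\}.
\]
Let $\lambda_1,\ldots,\lambda_r$ be the fundamental weights, taken in the span of the roots. By \cite[\S3]{CGS24}, the formula
\[
\Psi\big(\chi^{z + \sum b_i\lambda_i}\big) = \chi^z \prod_i \Big(\sum_{v \in W\lambda_i} \chi^v\Big)^{b_i} \qquad (z \in M_\R^W,\ b_i \in \Z_{\geq 0})
\]
defines a ring isomorphism $\Psi\colon \Z[D \cap M] \to \Z[M]^W$. Moreover, $\Psi(\chi^u)$ is the orbit sum of $\chi^u$ plus an integer combination of orbit sums of monomials $\chi^v$ with $v \in \conv(Wu) \setminus Wu$ \cite[Lemma 3.2, Proposition 2.4]{CGS24}. Induction on $\#(\conv(Wu) \cap M)$ therefore gives
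\begin{equation}\label{convex}
\Psi\big(\Z[C \cap D \cap M]\big) = \Z[C \cap M]^W \quad \text{for every $W$-stable convex set } C \subset M_\R.
\end{equation}
Here $\Z[A]$ denotes the span of the monomials with exponents in $A$. Since orbit sums form a basis of the invariants over any ring, \eqref{convex} also holds with $k$ in place of $\Z$.

\subsection{}\label{fan}
Let $\Sigma$ be a $W$-stable fan in $N_\R$. For $\sigma \in \Sigma$, let $b_\sigma$ be the sum of the primitive ray generators of $\sigma$. Call $\sigma$ \word{antidominant} if $\ip{\alpha_i,b_\sigma} \leq 0$ for all $i$, and in that case put
\[
\tilde\sigma = \sigma + \sum_{i \,:\, s_i\sigma = \sigma} \R_{\geq 0}\,\alpha_i^\vee.
\]
Let $\Sigma_W$ be the set of all faces of the cones $\tilde\sigma$. Compare the hybrid fan of \cite{Gui26}.

\begin{lemma}\label{polytope}
Every $\sigma \in \Sigma$ belongs to the normal fan of a $W$-stable full-dimensional rational polytope.
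\end{lemma}
\begin{proof}
We may assume that $\sigma$ is antidominant. Let $I = \{i : s_i\sigma = \sigma\}$, and let $W_I$ be the corresponding parabolic subgroup. If $i \notin I$, then $s_i$ fixes no point of $\sigma^\circ$, so $\alpha_i \leq 0$ on $\sigma$. Choose $u \in D \cap M$ with $\ip{u,\alpha_i^\vee} = 0$ exactly when $i \in I$.

Let $v \in \sigma$, and let $v'$ be a point of $Wv$ at which $u$ is minimal. We claim that $v' \in W_I v$. The group $W_I$ preserves $u$ and $\sigma$, so we may assume that $\alpha_i \leq 0$ at both $v$ and $v'$ for $i \in I$. The same inequalities then hold for $i \notin I$: at $v$ by the previous paragraph, and at $v'$ because otherwise $\ip{u,s_iv'} < \ip{u,v'}$. An orbit has only one antidominant point, so $v = v'$. This proves the claim.

Consider the $W$-stable polyhedron defined by $\ip{m,wv} \geq \ip{u,v}$, where $w \in W$ and $v$ runs over the ray generators of $\sigma$. By the claim, it contains $u$, and its normal cone at $u$ is $\sigma$. It is full-dimensional because $\sigma$ is strongly convex. Intersect it with a $W$-stable rational polytope that has $u$ in its interior.
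\end{proof}

\begin{proposition}\label{allfans}
Over $\Z$ or over $k$, the quotient $X_\Sigma/W$ exists, $\Sigma_W$ is a fan, and $\Psi$ induces an isomorphism $X_\Sigma/W \cong X_{\Sigma_W}$. For each $W$-stable subfan $\Sigma'$, this isomorphism carries $X_{\Sigma'}/W$ onto $X_{\Sigma'_W}$.
\end{proposition}
\begin{proof}
Suppose first that $\Sigma$ is a subfan of the normal fan of a $W$-stable polytope $P$. Applying \eqref{convex} to the dilates of $P$ gives the isomorphism $X_P/W \cong X_{P \cap D}$ of Theorem \ref{cgs}. Let $C$ be obtained from $P$ by deleting the faces whose normal cones are not in $\Sigma$. It is convex and $W$-stable, and the ideal of $X_P \setminus X_\Sigma$ is spanned in degree $t$ by the monomials in $tC$. By \eqref{convex}, the invariant part of this ideal corresponds to the span of the monomials in $t(C \cap D)$. Hence $X_\Sigma/W$ is the toric open subscheme of $X_{P\cap D}$ given by the normal cones of $P \cap D$ at the points of $C \cap D$.

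Let $F$ be the face of $P$ with normal cone $\sigma \in \Sigma$, let $b_F$ be the average of its vertices, and let $x \in F^\circ$. If $s_i\sigma = \sigma$, then $s_i$ fixes $b_F$ and $b_\sigma$. Otherwise $s_ix \notin F$, so $\ip{s_ix,b_\sigma} > \ip{x,b_\sigma}$, which means that $\ip{x,\alpha_i^\vee}\ip{\alpha_i,b_\sigma} < 0$. Thus $F^\circ$ meets $D$ if and only if $\sigma$ is antidominant, and in that case $b_F \in D$. The normal cone of $P \cap D$ at $x \in F^\circ \cap D$ is
\[
\sigma + \sum_{i\,:\,s_ix = x} \R_{\geq 0}\,\alpha_i^\vee.
\]
This equals $\tilde\sigma$ for $x = b_F$. For any other $x$ it is contained in $\tilde\sigma$, hence is a face of it. So $X_\Sigma/W \cong X_{\Sigma_W}$.

In general, $\Sigma$ is the union of the subfans generated by single $W$-orbits of cones, and by Lemma \ref{polytope} the preceding case applies to each. So $X_\Sigma$ is covered by $W$-stable quasi-projective open sets, and $X_\Sigma/W$ exists and is separated. The isomorphisms for the various subfans all induce $\Psi$ on function fields. Hence $X_\Sigma/W$ is covered by the affine toric charts of the cones in $\Sigma_W$, all with the same dense torus. Separatedness forces these cones to form a fan. The last assertion holds because both isomorphisms are induced by $\Psi$.
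\end{proof}

\subsection{}
Let $X$ be a toric variety over $k$. An automorphism of $X$ that normalizes $T$ acts on characters by $\chi^m \mapsto c(m)\chi^{wm}$, where $c \in \Hom(M,k^*)$ and $w \in \GL(M)$. Call $w$ its \word{linear part}.

\begin{lemma}\label{dichotomy}
Let $s$ be a pseudoreflection that normalizes $T$, with linear part $w$. Either $w = 1$ and $s$ lies in the one-parameter subgroup of a ray, or $w$ is a reflection and $s$ has a fixed point in $T$.
\end{lemma}
\begin{proof}
Suppose that $s$ fixes pointwise the invariant divisor with ray generator $v$. Then $w$ fixes $v$ and acts trivially on $v^\perp$. It is thus unipotent and of finite order, so $w = 1$. Hence $s \in T$ stabilizes the points of this divisor, and so lies in the one-parameter subgroup of $v$.

Otherwise the fixed divisor meets $T$. The fixed points of $s$ in $T$ then form a coset of $T^w$, whose dimension is the rank of $M^w$. So $w$ is a reflection.
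\end{proof}

\begin{proposition}\label{normalizer}
Let $G$ be a finite group that normalizes $T$ and is generated by pseudoreflections. Then $X/G$ has a toric structure in which the image of any $G$-stable closed union of $T$-orbits is a union of orbits.
\end{proposition}
\begin{proof}
The quotient $X/(G \cap T)$ is toric, and its orbits are the images of the $T$-orbits. We may therefore assume that $G \cap T = 1$. By Lemma \ref{dichotomy}, taking linear parts identifies $G$ with a reflection group, generated by reflections that have fixed points in $T$.

For each conjugacy class of reflections, there is a homomorphism $G \to \{\pm 1\}$ that is $-1$ on this class and $1$ on all other reflections. So our generators meet every such class, and each simple reflection $s_i$ has a fixed point $t_i \in T$. Its linear part fixes $\ker \chi^{\alpha_i}$ pointwise, so $s_i$ fixes $\{t : \chi^{\alpha_i}(t) = \chi^{\alpha_i}(t_i)\}$ pointwise. The $\alpha_i$ are linearly independent, so these sets have a common point. Taking that point as the identity of $T$, we may apply Proposition \ref{allfans}.
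\end{proof}

\section{Invariants of binary forms}\label{forms}
Let $U_1,\ldots,U_n$ be two-dimensional vector spaces, where $n \geq 2$, and let $U = \bigoplus U_i$. Given $i \neq j$ and an isomorphism $\phi\colon U_i \to U_j$, the \word{swap} $s_\phi \in \GL(U)$ acts by $\phi$ on $U_i$, by $\phi^{-1}$ on $U_j$, and trivially on the other summands. Swaps also act on $U_1 \otimes \cdots \otimes U_n \subset \Sym U$. Let $T_0$ be the group of scalings $(t_1,\ldots,t_n)$ of the summands with $\prod t_i = 1$.

\begin{proposition}\label{swaps}
Let $K \subset \GL(U)$ be generated by a set of swaps that is closed under $\phi \mapsto c\phi$ for $c \in k^*$. Suppose that $K$ permutes the summands transitively, and that its image in $\PGL(U_1 \otimes \cdots \otimes U_n)$ is finite and tame. Then:
\begin{enumerate}
\item $T_0 \subset K$, and $K$ acts on $(\Sym U)^{T_0}$ through a finite group.
\item $(\Sym U)^K$ is a polynomial ring, with generators that are homogeneous in each summand.
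\end{enumerate}
\end{proposition}
\begin{proof}
The products $s_\phi s_{c\phi}$ generate $T_0$. The ring
\[
A = (\Sym U)^{T_0} = \bigoplus_{d \geq 0} \Sym^d U_1 \otimes \cdots \otimes \Sym^d U_n
\]
is generated by $A_1 = U_1 \otimes \cdots \otimes U_n$. The image $\bar K$ of $K$ in $\GL(A_1)$ is generated by involutions, so its elements have determinant $\pm 1$. Its scalars therefore form a finite subgroup of $k^*$, and $\bar K$ is finite and tame. This proves (1).

\smallskip
\emph{The case $n = 2$.} Here $A = \Sym(A_1)/(q)$, where $q$ is a quadric of rank four. Given a swap, choose bases with $x_i \mapsto y_i$ and put $z_{ij} = x_iy_j$. The swap exchanges $z_{12}$ and $z_{21}$ and fixes $z_{11}$ and $z_{22}$. So it is a reflection of $A_1$ that fixes $q = z_{11}z_{22} - z_{12}z_{21}$.

By Chevalley--Shephard--Todd, $\Sym(A_1)^{\bar K}$ is a polynomial ring. The linear invariants form a proper subspace of $A_1$, so $q$, having rank four, is not a polynomial in them. Hence $q$ can be taken as one of the homogeneous generators. By tameness, $A^{\bar K} = \Sym(A_1)^{\bar K}/(q)$, which is a polynomial ring.

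\smallskip
\emph{The case $n \geq 3$.} Choose generating swaps along a spanning tree of $\{1,\ldots,n\}$, and use them to identify each $U_i$ with one plane $E$. Then $K$ contains the group $S_n$ that permutes the summands. For $g \in \GL(E)$, write $s_{ij}(g)$ for the swap given by $g\colon U_i \to U_j$. Conjugation by $S_n$ shows that
\[
\Gamma = \{g \in \GL(E) : s_{ij}(g) \in K\}
\]
does not depend on $(i,j)$. It contains the scalars, and it is a group because
\[
s_{21}(g) = s_{12}(g^{-1}), \qquad s_{23}(h)\,s_{12}(g)\,s_{23}(h) = s_{13}(hg).
\]
The element $d_{ij}(g) = s_{ij}(1)s_{ij}(g)$ acts by $g$ on $U_i$, by $g^{-1}$ on $U_j$, and trivially elsewhere. Hence the image $\bar\Gamma$ of $\Gamma$ in $\PGL(E)$ is a subquotient of $\bar K$, and is finite and tame.

The group $K$ is generated by $S_n$ and the $d_{ij}(g)$ with $g \in \Gamma$. It contains $[\Gamma,\Gamma]^n$, since $[d_{12}(g),d_{13}(h)] = ([g,h],1,\ldots,1)$. Elements of $\Gamma$ are diagonalizable, so $(\Sym E)^{[\Gamma,\Gamma]} = \bigoplus_\theta I_\theta$, where $I_\theta$ is the space of forms on which $\Gamma$ acts by the character $\theta$. On $I_{\theta_1} \otimes \cdots \otimes I_{\theta_n}$, the element $d_{ij}(g)$ acts by $\theta_i(g)/\theta_j(g)$. Therefore
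\begin{equation}\label{diagonal}
(\Sym U)^K = \bigoplus_\theta \big(I_\theta^{\otimes n}\big)^{S_n}.
\end{equation}

We recall Klein's description of the spaces $I_\theta$. The quotient map $\P^1 \to \P^1/\bar\Gamma \cong \P^1$ is given by two forms $u,v \in \Sym E$ of degree $\#\bar\Gamma$. Let $e_1,\ldots,e_b \geq 2$ be the ramification indices over its branch points. The Riemann--Hurwitz formula gives $\sum_j (1 - 1/e_j) = 2 - 2/\#\bar\Gamma < 2$, so $b \leq 3$. The fiber over the $j$th branch point is the divisor of a form $f_j^{e_j} = l_j(u,v)$, where $f_j$ is squarefree and the $l_j$ are pairwise non-proportional linear forms.

A nonzero form is semi-invariant if and only if its divisor is $\bar\Gamma$-stable. In that case it is uniquely $f_1^{a_1} \cdots f_b^{a_b}\,h(u,v)$, with $0 \leq a_j < e_j$ and $h$ homogeneous. Two such forms have the same character if and only if their ratio lies in $k(u/v)$, that is, if and only if they have the same $a_j$ and the same $\deg h$. So the nonzero $I_\theta$ are exactly the spaces $f_1^{a_1} \cdots f_b^{a_b}\,k[u,v]_d$. With $F_j = f_j^{\otimes n}$, equation \eqref{diagonal} becomes
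\[
(\Sym U)^K = \bigoplus_{0 \leq a_j < e_j} F_1^{a_1} \cdots F_b^{a_b}\, C, \qquad \text{where } C = \bigoplus_{d \geq 0} \big(k[u,v]_d^{\otimes n}\big)^{S_n}.
\]
By the fundamental theorem on symmetric polynomials, $C$ is the polynomial ring on the $(n+1)$-dimensional space $C_1$. The elements $F_j^{e_j} = l_j^{\otimes n} \in C_1$ give $b \leq 3 \leq n+1$ distinct points of a rational normal curve of degree $n$, so they are linearly independent. Complete them to a basis of $C_1$ by $y_{b+1},\ldots,y_{n+1}$. The monomials in $F_1,\ldots,F_b,y_{b+1},\ldots,y_{n+1}$ then form a basis of $(\Sym U)^K$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
The essential case is the following statement about projective pairs.

\begin{proposition}\label{pairs}
Let $X$ be a projective toric variety, and let $Z$ be a possibly empty union of invariant prime divisors. Let $G \subset \Aut(X)$ be a tame finite group that preserves $Z$ and is generated by pseudoreflections. Then $X/G$ has a toric structure in which the image of $Z$ is a union of invariant prime divisors.
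\end{proposition}

Until \S\ref{general}, we assume that $X$ is projective and that $G$ is a tame finite group preserving $Z$.

\subsection{}\label{cox}
Let $B_1,\ldots,B_\ell$ be the invariant prime divisors of $X$. In the exact sequence
\[
0 \to M \to \Z^\ell \to \Cl(X) \to 0,
\]
the coordinate functions restrict on $M$ to the ray generators $v_1,\ldots,v_\ell \in N$, which are distinct and primitive. The Cox ring $R = k[x_1,\ldots,x_\ell]$ is graded by $\Cl(X)$, and its fractions of degree zero form $k(X)$. A nonzero homogeneous $f \in R$ has an effective divisor $\divi f$ of class $\deg f$. Each effective divisor arises from an $f$ that is unique up to a scalar. The group $H = \Hom(\Cl(X),k^*)$ is the kernel of the surjection $(k^*)^\ell \to T$, and acts by scalars on the graded pieces of $R$.

Fix a $G$-invariant ample class $L$, and put $R^{(L)} = \bigoplus_{d \geq 0} R_{dL}$. Then $X = \Proj R^{(L)}$, and $B_i$ is the zero locus of $x_iR \cap R^{(L)}$.

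Let $\m = (x_1,\ldots,x_\ell)$, which is the sum of the graded pieces of nonzero degree. Any $\ell$ homogeneous generators of $R$ have, up to order, the degrees occurring in $\m/\m^2$. So they are the images of the $x_i$ under a degree-preserving automorphism of $R$, which induces an automorphism of $\Proj R^{(L)}$. Consequently, \emph{any $\ell$ homogeneous generators of $R$ are the Cox coordinates of a toric structure on $X$.}

A \word{lift} of $g \in \Aut(X)$ is an automorphism $\tilde g$ of $R$ that permutes the graded pieces, satisfies $\divi(\tilde gf) = g(\divi f)$, and induces $g$ on $k(X)$.

\begin{lemma}\label{lifts}
Every $g \in \Aut(X)$ has a lift, which is unique up to $H$.
\end{lemma}
\begin{proof}
Choose $f_i$ with $\divi f_i = gB_i$. For $m \in M \subset \Z^\ell$, the rational functions $\prod f_i^{m_i}$ and $g\chi^m$ have the same divisor, so their ratio defines a character $M \to k^*$. This character extends to $\Z^\ell$, so we can make it trivial by rescaling the $f_i$. For $a \in \Z_{\geq 0}^\ell$, the substitution $x_i \mapsto f_i$ then maps the graded piece $x^a H^0(X,\mathcal O(\sum a_iB_i))$ bijectively onto $f^a H^0(X,\mathcal O(\sum a_i\,gB_i))$. It is therefore a lift. A lift of the identity rescales each $x_i$ and fixes each $\chi^m$, so it lies in $H$.
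\end{proof}

\begin{lemma}\label{blocks}
There is a subspace $U = \bigoplus_a U_a$ of $R$ with $R = \Sym U$, such that each $U_a$ lies in one graded piece, the lifts of elements of $G$ permute the $U_a$, and $kx_i$ is one of the $U_a$ whenever $B_i \subset Z$.
\end{lemma}
\begin{proof}
Let $U_Z$ be the span of the $x_i$ with $B_i \subset Z$. The lifts permute the lines $kx_i \subset U_Z$ and preserve $\m$. Choose a degree-preserving projection $\m \to U_Z \oplus \m^2$. Its conjugate by a lift of $g$ depends only on $g$, so we can average it over $G$. The kernel $U'$ of the average is graded and stable under all lifts. The space $U = U_Z \oplus U'$ has dimension $\ell$, and generates $R$ by the graded Nakayama lemma. Take as the $U_a$ the lines $kx_i \subset U_Z$ and the nonzero graded pieces of $U'$.
\end{proof}

Call the $U_a$ \word{blocks}, and call a union of bases of the blocks a \word{block basis}. Each block basis defines a toric structure on $X$ in which $Z$ is invariant. The group $G$ permutes the set of blocks.

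\subsection{}
We now classify the pseudoreflections in $G$.

\begin{lemma}\label{types}
Each pseudoreflection $s \in G$ is of exactly one of the following types.
\begin{itemize}
\item[(I)] It moves no block. In this case it has a lift, of the same order as $s$, that rescales one vector of some block basis and fixes the others.
\item[(II)] It moves some block, and every block that it moves is a line. In this case it has a lift that is the identity on all the other blocks.
\item[(III)] It interchanges two blocks $U_a$ and $U_b$ of dimension two, and moves no other block. In this case there is $\phi\colon U_a \to U_b$ such that all the swaps $s_{c\phi}$ with $c \in k^*$, extended by the identity on the other blocks, are lifts of $s$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tilde s$ be a lift. Suppose that a block $U_a$ lies in a cycle of blocks of length $c$. Then $\tilde s^c$ is diagonalizable on $U_a$, because $\tilde s^{\#G} \in H$ acts on it by a scalar. Choose an eigenbasis of $U_a$, and transport it around the cycle. Doing this for each cycle gives a block basis, which we rename $x_1,\ldots,x_\ell$, in which $\tilde s$ is a monomial matrix. Its underlying permutation $\tau$ moves $i$ if and only if $s$ moves the block of $x_i$.

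In the corresponding toric structure, $s$ normalizes $T$. Its linear part $w$ is the restriction of $\tau$ to $M \subset \Z^\ell$, so $wv_i = v_{\tau(i)}$. In particular $\tau$ and $w$ have the same order.

If $\tau = 1$, then by Lemma \ref{dichotomy}, $s$ lies in the one-parameter subgroup of some $v_i$. This subgroup is the isomorphic image of the $i$th factor of $(k^*)^\ell$, so (I) holds.

If $\tau \neq 1$, then $w$ is a reflection and $s$ fixes a point of $T$. Choose a preimage of this point in $(k^*)^\ell$, and multiply $\tilde s$ by an element of $H$ so that it fixes this preimage. After rescaling the $x_i$, the preimage is $(1,\ldots,1)$, and $\tilde s$ is the permutation matrix of the involution $\tau$. If all moved blocks are lines, this proves (II).

Otherwise, number the basis so that $x_1,x_2$ lie in one moved block $U_a$, with $\tau(1) = 3$ and $\tau(2) = 4$. Let $\varepsilon_i$ be the standard basis of $\Z^\ell$. As $x_1$ and $x_2$ have the same degree, $m = \varepsilon_1 - \varepsilon_2$ lies in $M$. The $(-1)$-eigenline of $w$ is therefore spanned by
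\[
\beta = m - wm = \varepsilon_1 - \varepsilon_2 - \varepsilon_3 + \varepsilon_4,
\]
and a vector of $N$ is fixed by $w$ if and only if it annihilates $\beta$. It follows that $wv_i = v_i$, and hence $\tau(i) = i$, for all $i > 4$. So $U_a$ has dimension two, and $\tilde s$ is a swap $s_\phi$.

It also follows that $w$ fixes $v_1 + v_2$, that is, $v_1 + v_2 = v_3 + v_4$. This says that
\[
h_c = (c,c,c^{-1},c^{-1},1,\ldots,1) \in H \quad \text{for all } c \in k^*.
\]
Thus $s_{c\phi} = s_\phi h_c$ is a lift of $s$, and (III) holds.
\end{proof}

\subsection{}
We can now divide by the pseudoreflections one type at a time.

\begin{proof}[Proof of Proposition \ref{pairs}]
We induct on $\#G$. If $G \neq 1$, choose a type that occurs in $G$, and let $G_1$ be generated by all pseudoreflections of that type. The type depends only on the permutation of the blocks, so $G_1$ is normal. The group $G/G_1$ acts faithfully on the projective variety $X/G_1$, preserves the image of $Z$, and is generated by pseudoreflections. By induction, it suffices to prove the proposition for $G_1$.

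For type (II), the lifts in Lemma \ref{types} are monomial in \emph{every} block basis. So $G_1$ normalizes the torus of any one block basis, and Proposition \ref{normalizer} applies.

For types (I) and (III), we construct a group $K$ of lifts that maps onto $G_1$ and satisfies:
\begin{itemize}
\item[(a)] $K$ acts on $R^{(L)}$ through a finite group.
\item[(b)] $R^K$ is a polynomial ring on homogeneous generators, and for each $B_i \subset Z$, one of these is a power of $x_i$ that generates the ideal $x_iR \cap R^K$.
\end{itemize}
This will suffice. By (a), $X/G_1 = \Proj (R^{(L)})^K$. By (b), the normal ring $(R^{(L)})^K$ is spanned by monomials in the generators of $R^K$, and so is its intersection with $x_iR$. Hence $X/G_1$ is toric, and the image of each $B_i \subset Z$ is invariant.

For type (I), let $K$ be generated by one lift of each pseudoreflection of this type, chosen as in Lemma \ref{types}. Then $K = \prod_a K_a$, where $K_a \subset \GL(U_a)$ is generated by linear pseudoreflections. The image of $K_a$ in $\PGL(U_a)$ is a subquotient of $G$, and the determinants in $K_a$ are $\#G$-th roots of unity. So $K_a$ is finite and tame, which gives (a). Since $R^K = \bigotimes_a (\Sym U_a)^{K_a}$, Chevalley--Shephard--Todd gives (b).

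For type (III), let $K$ be generated by all the swaps in Lemma \ref{types}. It is a direct product of groups $K_O$, one for each nontrivial $K$-orbit $O$ of blocks, and $K_O$ acts trivially on the blocks outside $O$. As $H$ acts by scalars on blocks, the image of $K_O$ in $\PGL(\bigotimes_{a \in O} U_a)$ is a subquotient of $G$. So Proposition \ref{swaps} applies to $K_O$. The ring $R^K$ is the tensor product of the resulting polynomial rings and the symmetric algebras of the unmoved blocks. The lines $kx_i$ with $B_i \subset Z$ are among the latter, so (b) holds.

Finally, each $h_c \in H$ acts on $R_{dL}$ by a scalar $c^j$. The corresponding swap preserves $R_{dL}$ and conjugates $h_c$ to $h_c^{-1}$, so $j = 0$. These elements generate the torus $T_0$ of each $K_O$, which therefore acts trivially on $R^{(L)}$. Now (a) follows from Proposition \ref{swaps}(1).
\end{proof}

\subsection{}\label{general}
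To pass to arbitrary toric varieties, we use three results on algebraic groups.
\begin{itemize}
\item A semisimple element of a linear algebraic group normalizes a maximal torus \cite[Theorem 7.5]{Ste68}.
\item If a connected linear algebraic group acts on a normal variety $X$, then it acts on a projective variety $X_1$ with a stable open set $X_1^\circ$ that has an equivariant proper birational morphism to $X$ \cite[Theorems 2, 3]{Sum74}.
\item If $f\colon X' \to X$ is proper and $f_*\mathcal O_{X'} = \mathcal O_X$, then any action of a connected algebraic group on $X'$ descends to $X$ (Blanchard's lemma, \cite[Theorem 7.2.1]{Bri17}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X = X_\Sigma$, and let $\GG$ be a linear algebraic group that acts faithfully on $X$ and contains $G$ and $T$. An automorphism commuting with $T$ is a translation on the dense orbit. So $T$ is its own centralizer in $\GG$. It is therefore a maximal torus, and has finite index in its normalizer.

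We first show that $X/G$ exists. Each pseudoreflection $s \in G$ is semisimple, so it is conjugate under $\GG^0$ to a pseudoreflection that normalizes $T$. The linear part $w_s$ of the latter, viewed as an automorphism of $X$, lies in $\GG^0s$. By Lemma \ref{dichotomy}, the $w_s$ generate a finite reflection group $W$, and $G \subset \GG^0W$.

Let $x$ lie in the affine chart of $\sigma \in \Sigma$, and let $X_0$ be the union of the charts of the cones $w\sigma$ for $w \in W$. By Lemma \ref{polytope}, $X_0$ is quasi-projective. Each point of $Gx$ lies in $\GG^0X_0$, so it is moved into $X_0$ by a nonempty open subset of $\GG^0$. Since $\GG^0$ is irreducible, a single element moves all of $Gx$ into $X_0$. Hence $Gx$ lies in an affine open set.

Next we construct a projective model. Take $X_1^\circ \subset X_1$ as above for the group $\GG^0$, and let $\psi\colon X \dashrightarrow X_1$ be the birational map. Let $X_2$ be the closure of the image of
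\[
X \dashrightarrow \prod_{g \in G} X_1, \qquad x \mapsto (\psi(gx))_{g \in G}.
\]
This map is equivariant for $G$, which permutes the factors. It is also equivariant for $T$, which acts on the $g$th factor through $gTg^{-1} \subset \GG^0$. The preimage $X_2^\circ \subset X_2$ of $X_1^\circ$ under the projection indexed by $1$ is proper and birational over $X$. It is therefore the whole domain of definition of $X_2 \dashrightarrow X$, and so is stable under $G$ and $T$.

Blow up the reduced complement of $X_2^\circ$ and normalize. The result is a projective toric variety $\bar X$ with a $G$-action, a $G$-stable union $Z$ of invariant prime divisors, and a $G$-equivariant proper birational morphism $X' = \bar X \setminus Z \to X$. Pseudoreflections of $X$ fix the strict transforms of their divisors, so they are pseudoreflections of $\bar X$.

By Proposition \ref{pairs}, $X'/G$ is toric. The morphism $X'/G \to X/G$ is proper and birational, and $X/G$ is normal. By Blanchard's lemma, the torus action descends to $X/G$. It has a dense orbit there, so $X/G$ is toric.
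\end{proof}

\section{Proofs of Theorems \ref{criterion}, \ref{integral}, and \ref{lorenz}}\label{converses}

\subsection{}
Let a finite group $G$ act faithfully on a normal variety $X$, and suppose that $X/G$ exists. Put $Y = X/\Gref$ and $\Omega = G/\Gref$.

\begin{lemma}\label{etale}
The map $Y \to X/G$ is \'etale in codimension one. If $\Omega$ is tame and $X/G$ is toric, then $Y$ has a toric structure whose dense torus contains $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $g \in G$ fixes a prime divisor of $Y$ pointwise, and let $F \subset X$ be a prime divisor above it. Then $F$ is covered by the closed sets $\{x : gx = hx\}$ with $h \in \Gref$. So some $h^{-1}g$ fixes $F$ pointwise, and $g \in \Gref$. Thus $\Omega$ acts freely in codimension one.

Now suppose that $\Omega$ is tame and that $X/G$ is toric, with dense torus $T'$. By purity of the branch locus, $Y \to X/G$ is \'etale over $T'$. A connected \'etale Galois cover of a torus with tame group is an isogeny $T'' \to T'$, and the group is its kernel \cite[Proposition 1.1]{BS13}. Since $Y$ is the normalization of $X/G$ in $k(T'')$, it is toric with dense torus $T''$.
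\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The variety $Y$ is toric by Theorem \ref{main}. Lemma \ref{etale} shows that (1) implies (2). The converse holds because the quotient of a toric variety by a finite subgroup of its torus is toric.

Let $X$ be projective. If (2) holds, then the lifts are diagonal in the Cox coordinates of that toric structure, which gives (3). If (3) holds, apply Lemma \ref{blocks} to $Y$ and $\Omega$ with $Z = \emptyset$. The lifts act on each block by commuting diagonalizable operators. A block basis of common eigenvectors defines a toric structure as in (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
By Lemma \ref{etale} and purity, $Y \to X/G$ is \'etale, so $\chi(\mathcal O_Y) = \#\Omega \cdot \chi(\mathcal O_{X/G})$. By Theorem \ref{main}, $Y$ is a complete toric variety, so $\chi(\mathcal O_Y) = 1$. Hence $\Omega = 1$ and $X/G = Y$.
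\end{proof}

\subsection{}
From now on, $G \subset \GL(M)$ is finite, and $W$ is the subgroup generated by its reflections. For the action on $T = \Spec k[M]$ we have $\Gref = W$, by Lemma \ref{dichotomy}. The next argument is a multiplicative version of one that is familiar in modular invariant theory; compare \cite{Bro05}.

\begin{lemma}\label{trace}
If $\Spec k[M]^G$ is isomorphic to an open subset of a toric variety, then $\Omega = G/W$ is tame.
\end{lemma}
\begin{proof}
We may assume that $k$ has positive characteristic. Put $B = k[M]^G$ and $A = k[M]^W$. Coordinate rings of affine toric varieties are direct summands of regular rings, so they and their localizations are $F$-regular. An $F$-regular ring is a direct summand of every module-finite extension \cite{HH94}. Since splitting can be checked locally, there is a $B$-linear map $\varphi\colon A \to B$ with $\varphi(1) = 1$.

The extension $B \subset A$ of normal domains is \'etale in codimension one, so the trace generates $\Hom_B(A,B)$ as an $A$-module. Hence $1 = \sum_{\omega \in \Omega} \omega a$ for some $a \in A$. Evaluating at the identity $e \in T$, which $G$ fixes, gives $1 = \#\Omega \cdot a(e)$.
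\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
If $G = W$, apply Proposition \ref{allfans}. Conversely, suppose that $X_\Sigma/G$ is a toric scheme. It contains $\Spec \Z[M]^G$ as an open subscheme. Orbit sums form a basis of the invariants, so $\Z[M]^G \otimes k = k[M]^G$. Applying Lemma \ref{trace} with $k = \overline{\mathbb F}_p$ for every $p$, we find that no prime divides $[G:W]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lorenz}]
We have $G = W \rtimes \Omega$, where $\Omega$ is the stabilizer of $D$. The formula in \S\ref{psi} shows that $\Psi$ is $\Omega$-equivariant. Hence $\Spec k[M]^G = Y/\Omega$, where $Y = \Spec k[D \cap M]$.

Let $\beta_i \in N$ be the primitive vector on the ray of $\alpha_i^\vee$. The $\beta_i$ are the ray generators of the cone of $Y$, and $\Omega$ permutes them. Since $v - s_iv \in \Z\beta_i$ for all $v \in N$, their span is $W$-stable. They therefore form a basis of $Q$, and $W$ acts trivially on $N/Q$.

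Suppose that $k[M]^G$ is a semigroup algebra. It is a finitely generated normal domain, so $Y/\Omega$ is toric. By Lemmas \ref{trace} and \ref{etale}, $\Omega$ is tame and lies in the torus $T''$ of some toric structure on $Y$. In particular, it is abelian.

Let $n \geq 1$, and let $m \in M$ satisfy $\ip{m,Q} \subset n\Z$. The divisor of the rational function $\chi^m$ on $Y$ is divisible by $n$. As $k[T'']$ is factorial, $\chi^m = \eta f^n$, where $f \in k(Y)$ and $\eta$ is a unit on $T''$. Each $\omega \in \Omega \subset T''$ multiplies $\eta$ by a constant. So $\chi^{\omega m - m}$ is an $n$th power in $k(Y)$, whence $\omega m - m \in nM$. Thus $\Omega$ acts trivially on $\Hom(N/Q,\Z/n)$ for every $n$, and hence on $N/Q$.

Conversely, suppose that $\Omega$ is tame and abelian, and acts trivially on $N/Q$. Let $\mu_1,\ldots,\mu_r$ be the basis of the rational span of the roots that is dual to the $\beta_i$, and put $y_i = \chi^{\mu_i}$. Then $k[D \cap M]$ is spanned by the monomials
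\begin{equation}\label{monomials}
\chi^z \prod_i y_i^{a_i}, \qquad z \in M_\Q^W, \quad a_i \in \Z_{\geq 0}, \quad z + \sum_i a_i\mu_i \in M.
\end{equation}
By hypothesis $(\omega - 1)N \subset Q$ for all $\omega \in \Omega$. Dually, $\omega - 1$ maps $\{m \in M_\Q : \ip{m,Q} \subset \Z\}$ into $M$. So $\Omega$ acts trivially on the divisible group $M_\Q^W$, and $\mu_i \equiv \mu_j \pmod M$ whenever $i$ and $j$ lie in the same $\Omega$-orbit.

The condition in \eqref{monomials} therefore involves only $z$ and the sums of the $a_i$ over the $\Omega$-orbits. Hence $k[D \cap M]$ has the same description after any linear change of the variables $y_i$ within each orbit. Since $\Omega$ is tame and abelian, some such change diagonalizes it. The invariant monomials in the new variables then form a basis of $k[M]^G$ that is closed under multiplication.
\end{proof}

\begin{thebibliography}{HMSS21}

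\bibitem[AG10]{AG10} I. Arzhantsev and S. Gaifullin, \emph{Cox rings, semigroups and automorphisms of affine algebraic varieties}, Sb. Math. 201 (2010). arXiv:0810.1148.

\bibitem[AWZ21]{AWZ21} P. Achinger, J. Witaszek, and M. Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. 23 (2021).

\bibitem[Ben93]{Ben93} D. J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, 1993.

\bibitem[Bri17]{Bri17} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94 (2017).

\bibitem[Bro05]{Bro05} A. Broer, \emph{The direct summand property in modular invariant theory}, Transform. Groups 10 (2005).

\bibitem[BS13]{BS13} M. Brion and T. Szamuely, \emph{Prime-to-$p$ \'etale covers of algebraic groups and homogeneous spaces}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem[CGS24]{CGS24} C. Crowley, T. Gong, and C. Simpson, \emph{Toric varieties modulo reflections}, arXiv:2410.14653.

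\bibitem[CLS11]{CLS11} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, 2011.

\bibitem[Cox95]{Cox95} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).

\bibitem[Far86]{Far86} D. Farkas, \emph{Reflection groups and multiplicative invariants}, Rocky Mountain J. Math. 16 (1986).

\bibitem[Gui26]{Gui26} T. Gui, \emph{Complete simplicial fans, Stanley--Reisner rings, and equivariant $h$-polynomials}, arXiv:2605.15061.

\bibitem[HH94]{HH94} M. Hochster and C. Huneke, \emph{Tight closure of parameter ideals and splitting in module-finite extensions}, J. Algebraic Geom. 3 (1994).

\bibitem[HMSS21]{HMSS21} T. Horiguchi, M. Masuda, J. Shareshian, and J. Song, \emph{Toric orbifolds associated with partitioned weight polytopes in classical types}, arXiv:2105.05453.

\bibitem[Hum90]{Hum90} J. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Stud. Adv. Math. 29, 1990.

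\bibitem[JL26]{JL26} Z. Jiang and Y. Luo, \emph{Varieties admitting polarized Galois endomorphisms}, arXiv:2610.05248.

\bibitem[Lor01]{Lor01} M. Lorenz, \emph{Multiplicative invariants and semigroup algebras}, Algebr. Represent. Theory 4 (2001). arXiv:math/9901119.

\bibitem[Lor05]{Lor05} M. Lorenz, \emph{Multiplicative invariant theory}, Encyclopaedia Math. Sci. 135, 2005.

\bibitem[OW02]{OW02} G. Occhetta and J. Wi\'sniewski, \emph{On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties}, Math. Z. 241 (2002).

\bibitem[Rei03]{Rei03} Z. Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. 78 (2003).

\bibitem[Ste68]{Ste68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[Sum74]{Sum74} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\end{thebibliography}

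\end{document}
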